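\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{condition}[thm]{Condition}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}

\begin{document}

\title[The conjecture on transposed Poisson $n$-Lie algebras]
{Semi-direct products, derivations and the Bai-Bai-Guo-Wu conjecture for
transposed Poisson $n$-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
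Bai, Bai, Guo and Wu conjectured that a derivation $D$ of a transposed Poisson
$n$-Lie algebra makes it a transposed Poisson $(n+1)$-Lie algebra, with bracket
$\sum_k(-1)^kD(x_k)[x_0,\dots,\widehat{x_k},\dots,x_n]$. This was known for $n=2$,
and for algebras satisfying an additional identity called the strong identity.
We show that the conjecture is false for every $n\geq3$, even for
finite-dimensional unital algebras. The counterexamples are semi-direct products
whose structure map is a sum of two separately compatible pieces, resembling
the local cocycles of Bai, Guo and Sheng. We then determine the exact range of the
construction: it works for all derivations of all scalar extensions of an algebra
if and only if the strong identity holds whenever a specified argument is a
bracket. Finally, we prove the conjecture for all algebras without nilpotent elements.
\end{abstract}

\subjclass[2020]{17A42, 17B63, 17A36}
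\keywords{Transposed Poisson algebra, $n$-Lie algebra, derivation, representation,
semi-direct product, local cocycle}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Raising the arity of a bracket}

The $n$-Lie algebras of Filippov~\cite{F} underlie Nambu mechanics, and for $n=3$
they enter the theory of multiple M2-branes. Their defining identity is very
restrictive when $n\geq 3$, and the main examples are determinants. Given commuting
derivations of a commutative associative algebra, the Jacobian determinant is an
$n$-Lie bracket, and so is the determinant whose first row consists of the
arguments themselves~\cite{Dz1}. These brackets give two of the four simple linearly
compact $n$-Lie algebras of Cantarini and Kac~\cite{CK}.

Expanding such a determinant along a row expresses it through a bracket with one
argument fewer, a derivation and the commutative product. It is natural to ask which
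compatibility between a product and an $n$-Lie bracket allows this step to be
performed abstractly.

\subsection{Transposed Poisson algebras}

Bai, Bai, Guo and Wu~\cite{BBGW} introduced transposed Poisson algebras. Such an
algebra has a commutative associative product and a Lie bracket related by
$$2h[x,y]=[hx,y]+[x,hy].$$
Thus multiplications are $\frac12$-derivations of the bracket, a viewpoint developed
in~\cite{FKL}. One of the main results of~\cite{BBGW} is that, for any derivation $D$
of both operations,
$$D(x)[y,z]+D(y)[z,x]+D(z)[x,y]$$
is a $3$-Lie bracket. No further hypothesis is needed, and the new bracket again
satisfies a transposed Leibniz rule.

\subsection{Transposed Poisson $n$-Lie algebras}

This result led to the notion of a transposed Poisson $n$-Lie algebra
(Definition~\ref{defi:tp}) and to the following conjecture.

\begin{conj}[\cite{BBGW}]\label{conj}
Let $n\geq2$, let $A$ be a transposed Poisson $n$-Lie algebra, and let $D$ be a
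derivation of its product and of its bracket. Then $A$, with the same product and
the bracket
\begin{equation}\label{eq:D}
[x_0,\dots,x_n]_D:=\sum_{k=0}^n(-1)^kD(x_k)\,[x_0,\dots,\widehat{x_k},\dots,x_n],
\end{equation}
is a transposed Poisson $(n+1)$-Lie algebra.
\end{conj}

Huang, Chen, Chen and Ding~\cite{HCCD} proved the conjecture for algebras which satisfy
an additional identity, and called these algebras strong. Mashurov~\cite{M} showed
that the free transposed Poisson $3$-Lie algebra is not strong. So the extra
hypothesis is not automatic. Its failure, however, does not decide the conjecture
(see Example~\ref{ex:wr}). To our knowledge the conjecture has remained open for
every $n\geq3$.

\subsection{Three conditions and the main results}

For a linear operator $X$ on a commutative associative algebra $A$ and $a,b,m\in A$, put
\begin{equation}\label{eq:Phi}
\Phi_X(a,b;m):=aX(bm)-bX(am)-m\big(aX(b)-bX(a)\big).
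\end{equation}
We compare the following conditions on a transposed Poisson $n$-Lie algebra $A$.

\begin{condition}\label{cdn}
For every inner derivation $X$ of the bracket,
\begin{enumerate}
\item\label{it:first} $X$ is a differential operator of order at most one on $(A,\cdot)$;
\item\label{it:strong} $\Phi_X(a,b;m)=0$ for all $a,b,m\in A$;
\item\label{it:weak} $\Phi_X(a,b;m)=0$ for all $a,b\in A$ and $m\in[A,\dots,A]$.
\end{enumerate}
\end{condition}

Each condition implies the next one, and (\ref{it:strong}) is the strong identity
of~\cite{HCCD} in another form (Remark~\ref{rmk:strong}). For $n=2$ all three hold in
every algebra. For $n\geq3$ the situation is different, as the following three
results show. They also describe the plan of the paper, after the preparations in
Section~\ref{sec:pre}.

\subsubsection{Counterexamples}

\emph{Conjecture~\ref{conj} is false for every $n\geq3$.} In Section~\ref{sec:counter}
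we construct a unital counterexample of dimension $4\cdot3^{n-1}$, and one which is
defined by differential operators on a polynomial ring (Theorem~\ref{thm:counter}).

The method has a parallel in the work of Bai, Guo and Sheng on $3$-Lie
bialgebras~\cite{BGS}. They write a comultiplication as a sum of local cocycles, each
of which satisfies a linear compatibility condition by itself. The quadratic
requirement then becomes a separate equation, and they find solutions of it in
semi-direct products. We treat a representation in a similar way. We write it as a sum
of an operator of order zero and an operator of order one, each of which satisfies the
transposed Leibniz rule by itself. The fundamental identity then reduces to one
condition on the cross term, and this condition is met by choosing a single scalar.

\subsubsection{The exact range of the construction}

In Section~\ref{ss:defect} we split an inner derivation of the bracket~\eqref{eq:D} into
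pieces and compute how far each piece is from being a derivation. This gives a closed
formula for the failure of the fundamental identity. It follows that
\emph{Condition~\ref{cdn}.(\ref{it:weak}) is necessary and sufficient for the conclusion
of the conjecture to hold for all derivations of all scalar extensions of $A$}
(Theorem~\ref{thm:crit}). This condition is strictly weaker than the strong identity.

\subsubsection{Algebras without nilpotent elements}

In Section~\ref{ss:reduced} we prove that Condition~\ref{cdn}.(\ref{it:first}) holds
whenever $(A,\cdot)$ has no nonzero nilpotent elements. Thus \emph{the conjecture is
true for all such algebras} (Theorem~\ref{thm:reduced}). The nilradical of our
polynomial counterexample has square zero, so the conjecture fails as soon as
nilpotent elements of the simplest kind are allowed.

\smallskip

The ground field $\bfk$ has characteristic zero. Algebras may have infinite dimension
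and need not have a unit.

\section{Some preliminary results on transposed Poisson $n$-Lie algebras}\label{sec:pre}

This section contains the definitions, four basic identities, and a description of the
semi-direct products that we need.

\begin{defi}[\cite{F}]
An {\bf $n$-Lie algebra} is a vector space $A$ with a skew-symmetric $n$-linear bracket
such that, for every $x=(x_1,\dots,x_{n-1})$, the operator
$$\ad_x(z):=[x_1,\dots,x_{n-1},z]$$
is a derivation of the bracket. This requirement is the {\bf fundamental identity}.
\end{defi}

Let $\cL$ be the span of the operators $\ad_x$. Its elements are the {\bf inner
derivations}. If $D$ is a derivation of the bracket, then $[D,\cL]\subset\cL$. In
particular, $\cL$ is closed under commutators.

\begin{defi}[\cite{BBGW}]\label{defi:tp}
A {\bf transposed Poisson $n$-Lie algebra} is an $n$-Lie algebra $A$ with a commutative
associative product such that
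\begin{equation}\label{eq:tp}
n\,h[x_1,\dots,x_n]=\sum_{i=1}^n[x_1,\dots,hx_i,\dots,x_n],\quad\forall h,x_i\in A.
\end{equation}
A {\bf derivation} of $A$ is a derivation of both the product and the bracket.
\end{defi}

If $C$ is a unital commutative associative algebra, then $A\otimes C$, with both
operations extended $C$-linearly, is again a transposed Poisson $n$-Lie algebra. We
call it a {\bf scalar extension} of $A$. Every derivation of $C$ gives a derivation of
$A\otimes C$ which vanishes on $A$.

We identify $h\in A$ with the operator of multiplication by $h$. For a tuple $x$, we
write $x_{\hat k}$ for the tuple obtained by deleting $x_k$. We write $[x]_{j\to z}$
for the bracket of $x$ with $x_j$ replaced by $z$. If $x=(x_0,\dots,x_n)$ and $j\neq k$,
skew-symmetry gives
\begin{equation}\label{eq:sign}
(-1)^k[x_{\hat k}]_{j\to z}=-(-1)^j[x_{\hat\jmath}]_{k\to z}.
\end{equation}

Identities of the following kind were obtained in~\cite{BBGW} for $n=2$ and
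in~\cite{HCCD} in general. We include short proofs.

\begin{pro}\label{pro:id}
Let $A$ be a transposed Poisson $n$-Lie algebra, $X\in\cL$ and $h\in A$. Let
$x=(x_0,\dots,x_n)$ and $y=(y_1,\dots,y_n)$ be tuples in $A$. Then
\begin{enumerate}
\item\label{id:inner} the operator $n\,hX-Xh$ belongs to $\cL$;
\item\label{id:1} $\sum_k(-1)^kx_k[x_{\hat k}]=0$;
\item\label{id:2} $X(h[y])=\sum_i[y]_{i\to hX(y_i)}$;
\item\label{id:3} $\sum_k(-1)^kX(x_k)[x_{\hat k}]=0$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) For $X=\ad_{u_1,\dots,u_{n-1}}$, Eq.~\eqref{eq:tp} says that
$$n\,hX-Xh=\sum_j\ad_{u_1,\dots,hu_j,\dots,u_{n-1}}.$$

(b) By Eq.~\eqref{eq:tp}, $n$ times the sum is
$\sum_{j\neq k}(-1)^k[x_{\hat k}]_{j\to x_jx_k}$. The terms cancel in pairs by
Eq.~\eqref{eq:sign}.

(c) Put $m=[y]$ and
$$U=\sum_i[y]_{i\to hX(y_i)},\qquad V=\sum_i[y]_{i\to X(hy_i)},\qquad
W=\sum_{i\neq j}[y]_{i\to hy_i,\ j\to X(y_j)}.$$
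Applying $X$ to Eq.~\eqref{eq:tp} gives $nX(hm)=V+W$. Applying Eq.~\eqref{eq:tp} to each
term of $X(m)=\sum_j[y]_{j\to X(y_j)}$ gives $n\,hX(m)=U+W$. By (a), the operator
$n\,hX-Xh$ is a derivation of the bracket, so $n\,hX(m)-X(hm)=nU-V$. Eliminating $V$
and $W$ leaves $(n-1)X(hm)=(n-1)U$.

(d) Apply $X$ to (b), and use (c), Eq.~\eqref{eq:sign} and Eq.~\eqref{eq:tp} in turn:
\begin{align*}
0&=\sum_{j\neq k}(-1)^k[x_{\hat k}]_{j\to x_kX(x_j)}
=-\sum_{j\neq k}(-1)^j[x_{\hat\jmath}]_{k\to X(x_j)x_k}\\
&=-n\sum_j(-1)^jX(x_j)[x_{\hat\jmath}].\qedhere
\end{align*}
\end{proof}

\begin{rmk}\label{rmk:strong}
For $u=(u_1,\dots,u_{n-1})$, the strong identity of~\cite{HCCD} reads
$$a[mb,u]-b[ma,u]+\sum_{i=1}^{n-1}(-1)^{i-1}mu_i[a,b,u_{\hat\imath}]=0.$$
By Proposition~\ref{pro:id}.(\ref{id:1}), the last sum equals $-m(a[b,u]-b[a,u])$. So
the left hand side is $(-1)^{n-1}\Phi_{\ad_u}(a,b;m)$, and the strong identity is
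Condition~\ref{cdn}.(\ref{it:strong}).
\end{rmk}

Now let $R$ be a commutative associative algebra, $M$ an $R$-module, and
$\rho:\wedge^{n-1}R\to\End_\bfk(M)$ a linear map. Extend the product of $R$ to
$R\oplus M$ by the module structure and by $M\cdot M=0$. Define a skew-symmetric
bracket by
$$[f_1,\dots,f_{n-1},m]=\rho(f_1,\dots,f_{n-1})m,\quad\forall f_i\in R,\ m\in M,$$
and let it vanish when no argument, or more than one argument, lies in $M$. We denote
the result by $R\ltimes_\rho M$.

\begin{lem}\label{lem:semi}
The algebra $R\ltimes_\rho M$ is a transposed Poisson $n$-Lie algebra if and only if
\begin{align}
n\,h\rho(f)m&=\sum_{j=1}^{n-1}\rho(f_1,\dots,hf_j,\dots,f_{n-1})m+\rho(f)(hm),\label{eq:L1}\\
0&=\sum_{i=1}^n(-1)^i\rho(g_{\hat\imath})(g_im),\label{eq:L2}\\
\rho(f)\rho(\tilde f)&=\rho(\tilde f)\rho(f),\label{eq:Q1}\\
0&=\sum_{i=1}^n(-1)^i\rho(g_{\hat\imath})\rho(g_i,e),\label{eq:Q2}
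\end{align}
for all $h\in R$, $m\in M$, $f,\tilde f\in R^{n-1}$, $g\in R^n$ and $e\in R^{n-2}$.
\end{lem}

\begin{proof}
Every term of Eq.~\eqref{eq:tp} and of the fundamental identity vanishes unless exactly
one argument lies in $M$. In Eq.~\eqref{eq:tp} this argument is either one of the
$x_i$, which gives Eq.~\eqref{eq:L1}, or the multiplier, which gives Eq.~\eqref{eq:L2}.
In the fundamental identity it is either an argument of the bracket being
differentiated, which gives Eq.~\eqref{eq:Q1}, or an argument of the inner derivation,
which gives Eq.~\eqref{eq:Q2}.
\end{proof}

Eqs.~\eqref{eq:Q1} and \eqref{eq:Q2} say that $\rho$ is a representation, in the sense of
Kasymov~\cite{Ka}, of $R$ with the zero bracket. For $n=3$ see
\cite[Section~2]{BGS}.

\section{Counterexamples from semi-direct products}\label{sec:counter}

Here $n\geq3$. In Section~\ref{ss:local} we find two solutions of the linear equations
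\eqref{eq:L1} and \eqref{eq:L2}. In Section~\ref{ss:cross} we combine them into a solution
of the quadratic equations \eqref{eq:Q1} and \eqref{eq:Q2}. In Section~\ref{ss:fail} we
show that the resulting algebras violate the conjecture (Theorem~\ref{thm:counter}).

\subsection{Two locally compatible maps}\label{ss:local}

\begin{defi}
A linear map $\rho:\wedge^{n-1}R\to\End_\bfk(M)$ is {\bf locally compatible} if it
satisfies Eqs.~\eqref{eq:L1} and \eqref{eq:L2}.
\end{defi}

Let $R$ be a unital commutative associative algebra with derivations
$\partial_1,\dots,\partial_{n-2}$. There is at least one of them since $n\geq3$. Write
$\partial=\partial_1$ and $h'=\partial(h)$, and put
$$
\varphi(f_1,\dots,f_{n-1}):=\det\begin{pmatrix}
f_1&\cdots&f_{n-1}\\
\partial_1f_1&\cdots&\partial_1f_{n-1}\\
\vdots&&\vdots\\
\partial_{n-2}f_1&\cdots&\partial_{n-2}f_{n-1}\end{pmatrix}.
$$

\begin{lem}\label{lem:det}
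For $h\in R$, $f\in R^{n-1}$, $g\in R^n$ and $e\in R^{n-2}$ we have
\begin{enumerate}
\item\label{det:1} $\sum_j\varphi(f_1,\dots,hf_j,\dots,f_{n-1})=(n-1)h\varphi(f)$;
\item\label{det:2} $\sum_i(-1)^i\varphi(g_{\hat\imath})E(g_i)=0$ for
$E\in\{\mathrm{id},\partial_1,\dots,\partial_{n-2}\}$;
\item\label{det:3} $\sum_i(-1)^i\varphi(g_{\hat\imath})\varphi(g_i,e)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the Leibniz rule produces $(n-1)h\varphi(f)$ and terms containing
$\partial_lh$. The coefficient of $\partial_lh$ is the determinant in which the row
$(\partial_lf_j)_j$ is replaced by the row $(f_j)_j$, so it is zero. The sum in (b) is
the expansion of an $n\times n$ determinant with a repeated row. Finally, the operator
$z\mapsto\varphi(z,e)$ is an $R$-linear combination of the operators $E$ in (b), and
this gives (c).
\end{proof}

For $f\in R^{n-1}$ define two operators on $R$ by
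\begin{equation}\label{eq:PQ}
P_f(m):=\varphi(f)m,\qquad Q_f(m):=(n-1)\varphi(f)m'-\varphi(f)'m.
\end{equation}
Up to the factor $n-1$, the second one is the classical action of the vector field
$\varphi(f)\partial$ on densities of weight $-1/(n-1)$.

\begin{pro}\label{pro:local}
The maps $P$ and $Q$ are locally compatible, with $M=R$.
\end{pro}

\begin{proof}
For $P$, Eqs.~\eqref{eq:L1} and \eqref{eq:L2} follow at once from
Lemma~\ref{lem:det}.(\ref{det:1}) and~(\ref{det:2}). For $Q$, write
$\varphi=\varphi(f)$. Lemma~\ref{lem:det}.(\ref{det:1}) gives
\begin{align*}
\sum_jQ_{f_1,\dots,hf_j,\dots,f_{n-1}}(m)&=(n-1)\big((n-1)h\varphi m'-(h\varphi)'m\big)\\
&=(n-1)hQ_f(m)-(n-1)h'\varphi m.
\end{align*}
Adding $Q_f(hm)=hQ_f(m)+(n-1)h'\varphi m$, we obtain Eq.~\eqref{eq:L1}.

Next write $\varphi_i=(-1)^i\varphi(g_{\hat\imath})$. By
Lemma~\ref{lem:det}.(\ref{det:2}), we have $\sum_i\varphi_ig_i=\sum_i\varphi_ig_i'=0$.
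Differentiating the first sum gives $\sum_i\varphi_i'g_i=0$ as well. Hence
$$\sum_i(-1)^iQ_{g_{\hat\imath}}(g_im)
=\sum_i\big((n-1)\varphi_ig_i'm+(n-1)\varphi_ig_im'-\varphi_i'g_im\big)=0,$$
which is Eq.~\eqref{eq:L2}.
\end{proof}

\subsection{The cross term}\label{ss:cross}

Let $M=R\oplus R$, with elements regarded as columns. For $\lambda\in\bfk$ put
\begin{equation}\label{eq:rho}
\rho_\lambda(f):=\begin{pmatrix}\lambda P_f&0\\0&P_f\end{pmatrix}
+\begin{pmatrix}0&Q_f\\0&0\end{pmatrix}.
\end{equation}
Eqs.~\eqref{eq:L1} and \eqref{eq:L2} can be checked entry by entry, so $\rho_\lambda$ is
locally compatible for every $\lambda$. Each summand is a representation by itself: the
first by Lemma~\ref{lem:det}.(\ref{det:3}), and the second because all its products
vanish. As for a sum of local cocycles \cite[Lemma~3.2]{BGS}, what remains is a
condition on the terms which involve both summands. With $\varphi=\varphi(f)$ and
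$\psi=\varphi(\tilde f)$, the upper right entry of $\rho_\lambda(f)\rho_\lambda(\tilde f)$ is
\begin{equation}\label{eq:cross}
\lambda P_fQ_{\tilde f}+Q_fP_{\tilde f}
=(\lambda+1)(n-1)\varphi\psi\,\partial+(n-1-\lambda)\varphi\psi'-\varphi'\psi .
\end{equation}
This is symmetric in $\varphi$ and $\psi$ when $\lambda=n$.

\begin{thm}\label{thm:alg}
The algebra $A(R):=R\ltimes_{\rho_n}(R\oplus R)$ is a unital transposed Poisson $n$-Lie
algebra.
\end{thm}

\begin{proof}
Define a linear map $\Theta:R\to\End_\bfk(M)$ by
$$\Theta(h):=\begin{pmatrix}n^2h&(n^2-1)h\partial-h'\\0&h\end{pmatrix}.$$
By Eq.~\eqref{eq:cross}, we have
$$\rho_n(f)\rho_n(\tilde f)=\Theta\big(\varphi(f)\varphi(\tilde f)\big).$$
Thus Eq.~\eqref{eq:Q1} follows from the commutativity of $R$, and Eq.~\eqref{eq:Q2} follows
by applying $\Theta$ to Lemma~\ref{lem:det}.(\ref{det:3}). Since $\rho_n$ is locally
compatible, Lemma~\ref{lem:semi} applies. The unit of $R$ is a unit of $A(R)$.
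\end{proof}

\subsection{Failure of the fundamental identity}\label{ss:fail}

\begin{pro}\label{pro:fail}
Let $C$ be a unital commutative associative algebra with a derivation $D$, and regard
$D$ as a derivation of $A(R)\otimes C$. Suppose that $u\in R^{n-1}$, $t\in R$ and
$s\in C$ satisfy
$$\varphi(u)^2\,t'\neq0,\qquad D(s)^2\neq0.$$
Then the bracket~\eqref{eq:D} on $A(R)\otimes C$ does not satisfy the fundamental identity.
\end{pro}

\begin{proof}
Put $X=\ad_u$, $\sigma=D(s)$ and $w=(0,1)\in M$. The bracket vanishes on $R\otimes C$,
and $D$ kills $t$ and the entries of $u$. Hence Eq.~\eqref{eq:D} gives
$$[s,u,z]_D=\sigma X(z),\qquad [st,u,z]_D=\sigma tX(z),\qquad\forall z\in A(R)\otimes C.$$
The operator $\sigma X$ is $C$-linear and kills $R\otimes C$. If it were a derivation
of the bracket~\eqref{eq:D}, then applying it to $[st,u,w]_D$ would give
$$\sigma^2X\big(tX(w)\big)=\sigma^2\,tX\big(X(w)\big).$$
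On the other hand, Eqs.~\eqref{eq:PQ} and \eqref{eq:rho} show that
$$(Xt-tX)(m_1,m_2)=\big((n-1)\varphi(u)t'm_2,\ 0\big),$$
and the second component of $X(w)$ is $\varphi(u)$. So the two sides differ by
$$\big((n-1)\varphi(u)^2t',\ 0\big)\otimes\sigma^2\neq0.\qedhere$$
\end{proof}

\begin{thm}\label{thm:counter}
Conjecture~\ref{conj} is false for every $n\geq3$. It fails for a unital algebra whose
nilradical has square zero, and for a unital algebra of dimension $4\cdot3^{n-1}$.
\end{thm}

\begin{proof}
In both cases we apply Theorem~\ref{thm:alg} and Proposition~\ref{pro:fail} with
$u=(1,t_1,\dots,t_{n-2})$ and $t=t_1$.

First take $R=\bfk[t_1,\dots,t_{n-2}]$ with $\partial_i=\partial/\partial t_i$, and
$C=\bfk[s]$ with $D=d/ds$. Then $\varphi(u)=t'=1$ and $D(s)=1$. The nilradical of
$A(R)\otimes C$ is $M\otimes C$, which has square zero.

Next take
$$R=\bfk[t_1,\dots,t_{n-2}]/(t_1^4,t_2^3,\dots,t_{n-2}^3),\qquad C=\bfk[s]/(s^3),$$
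with $\partial_i=t_i\,\partial/\partial t_i$ and $D=s\,d/ds$. Then
$\varphi(u)=t_1\cdots t_{n-2}$, so
$$\varphi(u)^2t'=t_1^3t_2^2\cdots t_{n-2}^2\neq0,\qquad D(s)^2=s^2\neq0.$$
The dimension of $A(R)\otimes C$ is $3\cdot(4\cdot3^{n-3})\cdot3=4\cdot3^{n-1}$.
\end{proof}

\begin{rmk}
No division was used in Lemma~\ref{lem:semi} or in the proofs of this section. So
Theorem~\ref{thm:counter} holds over every field whose characteristic does not divide $n-1$.
\end{rmk}

\section{The range of validity of the construction}\label{sec:range}

Now $n\geq2$ is arbitrary. In Section~\ref{ss:defect} we compute the obstruction to the
fundamental identity and obtain an exact criterion (Theorem~\ref{thm:crit}). In
Section~\ref{ss:reduced} we treat algebras without nilpotent elements
(Theorem~\ref{thm:reduced}). In Section~\ref{ss:ex} we show that the
formula~\eqref{eq:D} has no alternative of the same degree, and we give examples.

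\subsection{The obstruction}\label{ss:defect}

Let $A$ be a transposed Poisson $n$-Lie algebra with a derivation $D$. The
bracket~\eqref{eq:D} is skew-symmetric. Fix $x=(x_0,\dots,x_n)$ and write
$$a_k=D(x_k),\qquad m_k=(-1)^k[x_{\hat k}],\qquad \nu=[x]_D=\sum_ka_km_k.$$
For every linear operator $T$ on $A$, Eq.~\eqref{eq:D} gives
\begin{equation}\label{eq:T}
\sum_j[x_0,\dots,T(x_j),\dots,x_n]_D
=\sum_kD\big(T(x_k)\big)m_k+\sum_{j\neq k}(-1)^ka_k[x_{\hat k}]_{j\to T(x_j)}.
\end{equation}

\begin{lem}\label{lem:tp}
The bracket~\eqref{eq:D} always satisfies Eq.~\eqref{eq:tp}, with $n+1$ in place of $n$.
\end{lem}

\begin{proof}
Take $T=h$ in Eq.~\eqref{eq:T}. The first sum on the right is
$h\nu+D(h)\sum_kx_km_k$, which is $h\nu$ by Proposition~\ref{pro:id}.(\ref{id:1}). The
second sum is $n\,h\nu$ by Eq.~\eqref{eq:tp}.
\end{proof}

So only the fundamental identity is in question. Put
$$\Delta(T):=T(\nu)-\sum_j[x_0,\dots,T(x_j),\dots,x_n]_D .$$
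This vanishes for all $x$ exactly when $T$ is a derivation of the bracket~\eqref{eq:D}.
For $j<k$, let $Y_{jk}$ be the inner derivation of $A$ defined by the $n-1$ entries of
$x$ other than $x_j$ and $x_k$, in their given order.

\begin{lem}\label{lem:pieces}
For $X\in\cL$ and $h,c\in A$ we have
\begin{align}
\Delta(hX)&=\sum_k\Phi_X(h,a_k;m_k)-\nu X(h),\label{eq:hX}\\
\Delta(cD)&=-\sum_{j<k}(-1)^{n+j+k}\Phi_{Y_{jk}}(a_j,a_k;c)-\nu D(c).\label{eq:cD}
\end{align}
\end{lem}

\begin{proof}
Take $T=hX$ in Eq.~\eqref{eq:T}. We have
$$D\big(hX(x_k)\big)=D(h)X(x_k)+h[D,X](x_k)+hX(a_k).$$
Since $X$ and $[D,X]$ lie in $\cL$, Proposition~\ref{pro:id}.(\ref{id:3}) reduces the first
sum on the right of Eq.~\eqref{eq:T} to $\sum_khX(a_k)m_k$. By
Proposition~\ref{pro:id}.(\ref{id:2}), the second sum is $\sum_ka_kX(hm_k)$. Therefore
$$\Delta(hX)=\sum_k\big(hX(a_km_k)-a_kX(hm_k)-m_khX(a_k)\big).$$
By Eq.~\eqref{eq:Phi}, this is Eq.~\eqref{eq:hX}.

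Now take $T=cD$. Since $D$ is a derivation of both operations,
$$cD(\nu)=\sum_kcD(a_k)m_k+\sum_{j\neq k}(-1)^kca_k[x_{\hat k}]_{j\to a_j}.$$
Subtracting Eq.~\eqref{eq:T}, we get
$$\Delta(cD)=-\nu D(c)-\sum_{j\neq k}(-1)^ka_k
\big([x_{\hat k}]_{j\to ca_j}-c[x_{\hat k}]_{j\to a_j}\big).$$
For $j<k$ we have
$$[x_{\hat k}]_{j\to z}=(-1)^{n-1-j}Y_{jk}(z),\qquad
[x_{\hat\jmath}]_{k\to z}=(-1)^{n-k}Y_{jk}(z).$$
So the two terms of the last sum which belong to the pair $\{j,k\}$ add up to
$(-1)^{n+j+k}\Phi_{Y_{jk}}(a_j,a_k;c)$. This proves Eq.~\eqref{eq:cD}.
\end{proof}

\begin{pro}\label{pro:defect}
Let $y=(y_1,\dots,y_n)$, and let $Z$ be the operator $z\mapsto[y_1,\dots,y_n,z]_D$. Then
\begin{equation}\label{eq:defect}
\begin{split}
\Delta(Z)={}&\sum_{i=1}^n\sum_{k=0}^n(-1)^{i+k-1}
\Phi_{\ad_{y_{\hat\imath}}}\big(D(y_i),D(x_k);[x_{\hat k}]\big)\\
&-\sum_{j<k}(-1)^{j+k}\Phi_{Y_{jk}}\big(D(x_j),D(x_k);[y]\big).
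\end{split}
\end{equation}
\end{pro}

\begin{proof}
By Eq.~\eqref{eq:D},
\begin{equation}\label{eq:Z}
Z=\sum_{i=1}^nh_iX_i+cD,\qquad h_i=D(y_i),\quad
X_i=(-1)^{i-1}\ad_{y_{\hat\imath}},\quad c=(-1)^n[y].
\end{equation}
Moreover,
$$D(c)=(-1)^n\sum_i[y]_{i\to h_i}=\sum_i(-1)^i\ad_{y_{\hat\imath}}(h_i)=-\sum_iX_i(h_i).$$
Apply Lemma~\ref{lem:pieces} to the $n+1$ summands of $Z$. The multiples of $\nu$ cancel,
and the remaining terms are those of Eq.~\eqref{eq:defect}.
\end{proof}

\begin{thm}\label{thm:crit}
For a transposed Poisson $n$-Lie algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ satisfies Condition~\ref{cdn}.(\ref{it:weak}).
\item For every scalar extension $A\otimes C$, including $A$ itself, and every derivation
$D$ of $A\otimes C$, the bracket~\eqref{eq:D} makes $A\otimes C$ a transposed Poisson
$(n+1)$-Lie algebra.
\item The bracket~\eqref{eq:D} on $A\otimes\bfk[s]$, with $D=d/ds$, satisfies the
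fundamental identity.
\end{enumerate}
\end{thm}

\begin{proof}
Condition~\ref{cdn}.(\ref{it:weak}) is a multilinear identity, so it passes to scalar
extensions. In every term of Eq.~\eqref{eq:defect} the last argument of $\Phi$ is a
bracket. Hence (a) implies (b), by Lemma~\ref{lem:tp} and Proposition~\ref{pro:defect}.
Statement (c) is a special case of (b).

Assume (c). Let $a,b\in A$, $u\in A^{n-1}$ and $v\in A^n$, and take $y=(sa,u)$ and
$x=(sb,v)$. Then $D(y_1)=a$ and $D(x_0)=b$, while $D$ kills all other entries. So
Eq.~\eqref{eq:defect} becomes $0=\Phi_{\ad_u}(a,b;[v])$, which is (a).
\end{proof}

The condition is inherited by the new bracket, so the construction can be repeated.

\begin{cor}\label{cor:iterate}
Let $A$ satisfy Condition~\ref{cdn}.(\ref{it:weak}), and let $D_1,\dots,D_r$ be commuting
derivations of $A$. Applying Eq.~\eqref{eq:D} successively with $D_1,\dots,D_r$ gives a
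transposed Poisson $(n+r)$-Lie algebra.
\end{cor}

\begin{proof}
Put $D=D_1$. We have $\Phi_{hX}=h\Phi_X$, and $\Phi_{cD}=0$ by the Leibniz rule. So
Eq.~\eqref{eq:Z} gives $\Phi_Z=\sum_ih_i\Phi_{X_i}$. By Eq.~\eqref{eq:tp}, the values of the
bracket~\eqref{eq:D} lie in $A\cdot[A,\dots,A]\subset[A,\dots,A]$. Hence this bracket
satisfies Condition~\ref{cdn}.(\ref{it:weak}). The maps $D_2,\dots,D_r$ are derivations of
it since they commute with $D$. Now use Theorem~\ref{thm:crit} and induction on $r$.
\end{proof}

\subsection{Algebras without nilpotent elements}\label{ss:reduced}

For $a\in A$ and $T\in\End_\bfk(A)$, put $\delta_a(T)=Ta-aT$. The maps $\delta_a$ are
commuting derivations of $\End_\bfk(A)$. We say that $T$ has {\bf order at most $r$} if
$\delta_{a_0}\cdots\delta_{a_r}(T)=0$ for all $a_i\in A$. By polarization, it is equivalent
to require $\delta_a^{r+1}(T)=0$ for all $a\in A$. Operators of order zero are those which
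commute with all multiplications.

\begin{lem}\label{lem:first}
If $X$ has order at most one, then $\Phi_X=0$.
\end{lem}

\begin{proof}
The operators $\theta_a=\delta_a(X)$ have order zero, so
$a\theta_b(m)=\theta_b(am)=m\theta_b(a)$. Therefore
\begin{align*}
aX(bm)-bX(am)&=a\theta_b(m)-b\theta_a(m)=m\big(\theta_b(a)-\theta_a(b)\big)\\
&=m\big(aX(b)-bX(a)\big).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:order}
Every inner derivation of a transposed Poisson $n$-Lie algebra has order at most $n-1$.
\end{lem}

\begin{proof}
Fix $a\in A$, and let $\mu$ denote the bracket. On the space of $n$-linear maps $A^n\to A$,
let $\alpha_i$ multiply the $i$-th argument by $a$, for $1\leq i\leq n$, and let $\alpha_0$
multiply the value by $a$. These operators commute. Eq.~\eqref{eq:tp} with $h=a^j$ gives
$$\sum_{i=1}^n\alpha_i^j\mu=n\alpha_0^j\mu,\qquad j\geq1,$$
and this also holds for $j=0$. Put $\xi_i=\alpha_i-\alpha_0$. The binomial formula gives
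$\sum_i\xi_i^j\mu=0$ for all $j\geq1$. By Newton's identities, the elementary symmetric
polynomials of positive degree in $\xi_1,\dots,\xi_n$ annihilate $\mu$. Since $\xi_n$ is a
root of $\prod_i(z-\xi_i)$, we get $\xi_n^n\mu=0$. This says that $\delta_a^n(\ad_x)=0$ for
all $x$.
\end{proof}

For $n=2$, Lemmas~\ref{lem:first} and \ref{lem:order} and Theorem~\ref{thm:crit} recover the
theorem of~\cite{BBGW}. For larger $n$ we lower the order by looking at leading symbols.
This kind of argument goes back to the work of Kirillov~\cite{Ki} and Grabowski~\cite{Gr} on
Lie brackets given by differential operators.

\begin{pro}\label{pro:symbol}
Let $r\geq2$, and suppose that all elements of $\cL$ have order at most $r$. Then
$\big(\delta_a^r(X)\big)^2=0$ for all $a\in A$ and $X\in\cL$.
\end{pro}

\begin{proof}
Write $X_j=\delta_a^j(X)$ and $\sigma=X_r$. Then $\sigma$ commutes with $a$, and $X_j=0$ for
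$j>r$. By Proposition~\ref{pro:id}.(\ref{id:inner}), the operator
$$T=n\,aX-Xa=(n-1)aX-X_1$$
lies in $\cL$. The operators $T_j=\delta_a^j(T)$ vanish for $j>r$, and
$$T_{r-1}=(n-1)aX_{r-1}-\sigma,\qquad T_r=(n-1)a\sigma.$$
The commutator $[X,T]$ lies in $\cL$, and $2r-1>r$. So the Leibniz formula gives
$$0=\delta_a^{2r-1}\big([X,T]\big)=\binom{2r-1}{r}\big([\sigma,T_{r-1}]+[X_{r-1},T_r]\big).$$
Since $[X_{r-1},a]=\sigma$, we have
$$[\sigma,T_{r-1}]=(n-1)a[\sigma,X_{r-1}],\qquad
[X_{r-1},T_r]=(n-1)\big(\sigma^2+a[X_{r-1},\sigma]\big).$$
The sum of these two operators is $(n-1)\sigma^2$. Hence $\sigma^2=0$.
\end{proof}

\begin{thm}\label{thm:reduced}
Let $A$ be a transposed Poisson $n$-Lie algebra such that $(A,\cdot)$ has no nonzero
nilpotent elements. Then all inner derivations of $A$ have order at most one. Consequently
$A$ is strong, and Conjecture~\ref{conj} holds for every derivation of $A$.
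\end{thm}

\begin{proof}
By Lemma~\ref{lem:order}, there is a least $r\geq0$ such that all elements of $\cL$ have order
at most $r$. Suppose that $r\geq2$. For $a\in A$ and $X\in\cL$, the operator
$\sigma=\delta_a^r(X)$ has order zero. By Proposition~\ref{pro:symbol},
$$\sigma(z)\sigma(z)=\sigma\big(z\sigma(z)\big)=\sigma^2(z^2)=0,\quad\forall z\in A.$$
So $\sigma=0$. Thus all elements of $\cL$ have order at most $r-1$, a contradiction. The
remaining assertions follow from Lemma~\ref{lem:first} and Theorem~\ref{thm:crit}.
\end{proof}

\subsection{Uniqueness of the formula and examples}\label{ss:ex}

One might try to repair the conjecture by adding correction terms to Eq.~\eqref{eq:D}. There
are no such terms of the same degree.

\begin{pro}\label{pro:unique}
Consider a skew-symmetric $(n+1)$-linear operation on $A$ which is a linear combination of
monomials using the product, the bracket and $D$ exactly once each. Then it is a scalar
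multiple of the bracket~\eqref{eq:D}.
\end{pro}

\begin{proof}
It is enough to compute the skew-symmetrization of each monomial. By the Leibniz rules we may
assume that $D$ is applied to a variable, say $a=D(x_0)$. Up to sign and relabelling, the
monomial is then one of
$$a[x_1,\dots,x_n],\quad x_1[a,x_2,\dots,x_n],\quad [ax_1,x_2,\dots,x_n],\quad
[x_1x_2,a,x_3,\dots,x_n].$$
First skew-symmetrize in $x_1,\dots,x_n$. The last monomial gives zero. The second gives a
multiple of $a[x_1,\dots,x_n]$ by Proposition~\ref{pro:id}.(\ref{id:1}), and so does the third
by Eq.~\eqref{eq:tp}. Finally, the skew-symmetrization of $D(x_0)[x_1,\dots,x_n]$ in all
variables is a multiple of the bracket~\eqref{eq:D}.
\end{proof}

The next example shows that Theorem~\ref{thm:crit} applies to more algebras than the theorem
of~\cite{HCCD}. It uses the Wronskian, whose $n$-Lie properties were studied in~\cite{Dz2}.

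\begin{ex}\label{ex:wr}
Let $n\geq3$ and $A=\bfk[t,\varepsilon]/(\varepsilon^2)$. Put
$$[f_1,\dots,f_n]=\varepsilon W(f_1,\dots,f_n),$$
where $W$ is the Wronskian with respect to $t$. Linearizing the identity
$W(hf_1,\dots,hf_n)=h^nW(f_1,\dots,f_n)$ at $h=1$ gives Eq.~\eqref{eq:tp}. Every expression
containing two brackets is divisible by $\varepsilon^2$. So the fundamental identity and
Condition~\ref{cdn}.(\ref{it:weak}) hold, and the conjecture is true for $A$. However, the
inner derivation defined by $(1,t,\dots,t^{n-2})$ is $X=\kappa\varepsilon\,(d/dt)^{n-1}$ with
$\kappa\neq0$, and
$$\Phi_X(1,t;t^{n-2})=\kappa\,(n-1)!\,\varepsilon\neq0.$$
Thus $A$ is unital but not strong.
\end{ex}

We finish by writing out the ternary case of Theorem~\ref{thm:counter}.

\begin{ex}
Let $R=\bfk[t,s]$ and $A=R\oplus Re_1\oplus Re_2$, with $e_ie_j=0$. A prime denotes
$\partial/\partial t$. For $f,g,m\in R$ put $\varphi=fg'-f'g$ and
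$$[f,g,me_1]=3\varphi m\,e_1,\qquad
[f,g,me_2]=(2\varphi m'-\varphi'm)e_1+\varphi m\,e_2 .$$
All brackets which do not follow from these by skew-symmetry are zero. By
Theorem~\ref{thm:alg}, this is a transposed Poisson $3$-Lie algebra, and
$D=\partial/\partial s$ is a derivation of it. We have
\begin{align*}
\big[s,1,t,[st,1,t,e_2]_D\big]_D&=[1,t,te_2]=2e_1+te_2,\\
\big[st,1,t,[s,1,t,e_2]_D\big]_D&=t[1,t,e_2]=te_2 .
\end{align*}
The bracket~\eqref{eq:D} vanishes on $R$, so the fundamental identity would force these two
elements to be equal. They differ by $2e_1$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BBGW} C. Bai, R. Bai, L. Guo and Y. Wu, Transposed Poisson algebras,
Novikov-Poisson algebras and 3-Lie algebras, \emph{J. Algebra} 632 (2023), 535--566.

\bibitem{BGS} C. Bai, L. Guo and Y. Sheng, Bialgebras, the classical Yang-Baxter equation and
Manin triples for 3-Lie algebras, \emph{Adv. Theor. Math. Phys.} 23 (2019), 27--74.

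\bibitem{CK} N. Cantarini and V. G. Kac, Classification of simple linearly compact $n$-Lie
superalgebras, \emph{Comm. Math. Phys.} 298 (2010), 833--853.

\bibitem{Dz1} A. S. Dzhumadil'daev, Identities and derivations for Jacobian algebras,
\emph{Contemp. Math.} 315 (2002), 245--278.

\bibitem{Dz2} A. S. Dzhumadil'daev, Wronskians as $n$-Lie multiplications,
arXiv:math/0202043.

\bibitem{FKL} B. L. M. Ferreira, I. Kaygorodov and V. Lopatkin, $\frac12$-derivations of Lie
algebras and transposed Poisson algebras, \emph{Rev. R. Acad. Cienc. Exactas F\'is. Nat.
Ser. A Mat.} 115 (2021), 142.

\bibitem{F} V. T. Filippov, $n$-Lie algebras, \emph{Sibirsk. Mat. Zh.} 26 (1985), no.~6,
126--140.

\bibitem{Gr} J. Grabowski, Abstract Jacobi and Poisson structures. Quantization and
star-products, \emph{J. Geom. Phys.} 9 (1992), 45--73.

\bibitem{HCCD} J. Huang, X. Chen, Z. Chen and M. Ding, On a conjecture on transposed Poisson
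$n$-Lie algebras, \emph{AIMS Math.} 9 (2024), 6709--6733.

\bibitem{Ka} Sh. M. Kasymov, On a theory of $n$-Lie algebras, \emph{Algebra i Logika} 26
(1987), 277--297.

\bibitem{Ki} A. A. Kirillov, Local Lie algebras, \emph{Russian Math. Surveys} 31 (1976),
no.~4, 55--75.

\bibitem{M} F. Mashurov, On the transposed Poisson $n$-Lie algebras, preprint.

\end{thebibliography}

\end{document}
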